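\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{def-non}{Definition}

\begin{document}

\title{Generating a finite group by conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group with cyclic abelianisation is generated by a single conjugacy class. We determine how many elements of a well chosen class are needed: if the group has $d$ generators, then $4d-3$ conjugates suffice, and this is best possible for every $d$. More generally, a finite group of rank $d$ and weight $w$ is generated by $4(d-w)+1$ conjugates of each of $w$ elements, and the bound is attained for all $d$ and $w$. Along the way we show that a finite group with cyclic abelianisation has one element whose fixed space has dimension at most $\frac{3}{4}\dim V$ on every nontrivial irreducible module $V$, over every field. The proofs combine the uniform spread of almost simple groups with a probabilistic argument for lifting conjugate generators through a chief series.
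\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A group can often be generated by far fewer conjugacy classes than elements. Our subject is the number of elements that must then be taken from each class. We write $d(G)$ for the \emph{rank} of $G$, the least size of a generating set, and we work with two further invariants.

\begin{def-non}
Let $G$ be a nontrivial finitely generated group.
\begin{itemize}
\item[(i)] The \emph{weight} $w(G)$ is the least number of elements whose normal closure is $G$.
\item[(ii)] Put $w=w(G)$. The \emph{conjugate generation number} $c(G)$ is the least $k$ for which there are elements $x_i,g_{ij}\in G$ with
\[
G=\la x_i^{g_{ij}} \,:\, 1\leq i\leq w,\ 1\leq j\leq k\ra .
\]
\end{itemize}
\end{def-non}

Thus $c(G)=1$ precisely when $d(G)=w(G)$. If $G$ has weight one, then $c(G)$ is the least number of mutually conjugate elements that generate $G$.

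The weight of a nontrivial finite group is known: it is $\max\{1,d(G/G')\}$ (see Kutzko \cite{Kutzko}). In particular, every finite perfect group is generated by one conjugacy class. Wiegold \cite[Problem 5.52]{Kourovka} asked whether this persists for finitely generated perfect groups, and Chen and Lodha \cite{CL} have recently shown that it does not.

Much less is known about $c(G)$. The choice of class certainly matters, since $\Sym_n$ has rank two but cannot be generated by fewer than $n-1$ transpositions; for an arbitrary class in an almost simple group, see Guralnick and Saxl \cite{GS}. A theorem of Guralnick and Kantor \cite{GK} implies that $c(G)=2$ for every nonabelian finite simple group. Burness, Guralnick and Harper \cite[Corollary 4]{BGH} extended this to the nonabelian finite groups all of whose proper quotients are cyclic.

For general finite groups, the closest work is that of Segal \cite{Segal} and of Nikolov and Segal \cite{NS07,NS12}, where generation by conjugates is a step towards bounding the width of commutator subgroups. Suppose $y_1,\dots,y_r$ generate $G$ modulo $G'$, and also modulo a certain characteristic subgroup $G_0$ that accounts for the almost simple quotients of $G$. It is shown in \cite{NS12} that $G$ is then generated by $O(r\,d(G)^2)$ conjugates of each $y_i$. These results suggest the following quantitative form of Wiegold's problem for finite groups. We know of no earlier solution, even in rank two.

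\begin{prob}
Determine the largest value of $c(G)$ over all finite groups $G$ of rank $d$ and weight $w$.
\end{prob}

Our main theorem gives the answer for all $d$ and $w$.

\begin{theorem}\label{t:main}
Let $G$ be a nontrivial finite group. Then
\[
c(G)\leq 4\big(d(G)-w(G)\big)+1.
\]
For all integers $d\geq w\geq 1$, equality holds for some soluble group of rank $d$ and weight $w$.
\end{theorem}

The extremal groups have a stronger property: a generating set that lies in a union of $w$ classes contains at least $4(d-w)+1$ elements from \emph{each} of them (see Proposition~\ref{p:extremal}). We record the case of weight one separately.

\begin{corol}\label{c:one}
Let $G$ be a nontrivial finite group with $G/G'$ cyclic. Then $G$ is generated by $4d(G)-3$ conjugate elements. In particular, five conjugates suffice if $d(G)=2$, and in general four do not.
\end{corol}

Since the bound does not depend on $|G|$, it passes to inverse limits.

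\begin{corol}\label{c:profinite}
Let $d\geq w\geq 1$. Let $G$ be a profinite group that is topologically generated by $d$ elements, and whose abelianisation is topologically generated by $w$ elements. Then $G$ is topologically generated by $4(d-w)+1$ conjugates of each of $w$ elements.
\end{corol}

The constant $4$ comes from a statement about fixed spaces. Settling a conjecture of Neumann, Guralnick and Malle \cite{GM} proved that if $V$ is a nontrivial irreducible module for a finite group $G$, then $\dim C_V(x)\leq\frac13\dim V$ for some $x\in G$. In general $x$ depends on $V$, whereas we need one element that serves for all modules at once. The one-dimensional modules show that this is impossible unless $G/G'$ is cyclic, and there is no other obstruction.

\begin{theorem}\label{t:fix}
Let $G$ be a finite group with $G/G'$ cyclic. Then there exists $x\in G$ such that
\begin{itemize}
\item[{\rm (i)}] $x$ fixes at most half of the points in every nontrivial transitive action of $G$; and
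\item[{\rm (ii)}] $\dim C_V(x)\leq\frac34\dim V$ for every nontrivial irreducible module $V$ for $G$, over every field.
\end{itemize}
Neither constant can be decreased.
\end{theorem}

Let us outline the proof. We construct the elements $x_i$ and their conjugates together, moving down a chief series. As in \cite{NS07,NS12,Segal}, and ultimately Gasch\"utz \cite{Gaschutz}, we compare the number of available conjugates with the number of supplements to a minimal normal subgroup, and this calls for bounds on fixed spaces.

To reach the exact answer we exploit the freedom to choose the classes, in two ways. At an abelian chief factor we vary the lifts of the $x_i$ as well as their conjugates, which replaces $d$ by $d-w$ in the count. At a nonabelian chief factor we choose the lifts so that the automorphisms they induce on the simple factors witness positive uniform spread. Such automorphisms exist in every coset by \cite{BGH}, as we explain in Section~\ref{s:prelims}. In Section~\ref{s:fix} we show that this choice controls the fixed spaces on all modules, however the remaining choices are made. The upper bound is proved in Section~\ref{s:upper} and the extremal groups are built in Section~\ref{s:lower}. The Classification of Finite Simple Groups enters only through Theorem~\ref{t:bgh} and the inequality \eqref{e:out}.

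\subsection*{Notation}
Groups act on the right, $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. If $N$ is a subgroup, then $x^N$ is the set of $N$-conjugates of $x$. For a module $V$ we put $[V,x]=V(x-1)$, so that $\dim[V,x]=\dim V-\dim C_V(x)$. A nonabelian simple group is identified with its group of inner automorphisms. A \emph{full diagonal subgroup} of a direct product of isomorphic nonabelian simple groups is a subgroup that projects isomorphically onto each factor.

\section{Preliminaries}\label{s:prelims}

\subsection{Strong automorphisms}

Throughout this subsection, $T$ is a nonabelian finite simple group.

\begin{defn}
An element $y\in\Aut(T)$ is \emph{strong} if $\la y\ra\cap T\neq1$ and, for every nontrivial $s\in T$, there exists $t\in T$ with $T\leq\la y^t,s\ra$.
\end{defn}

This property is preserved by conjugation in $\Aut(T)$, and it depends only on $\la y\ra$. We will use the following part of \cite[Theorem 2.9]{BGH}.

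\begin{thm}[Burness, Guralnick and Harper]\label{t:bgh}
Let $A=\la T,\alpha\ra$ with $\alpha\in\Aut(T)$, and assume that $A\not\cong\Sym_6$. Then there exists $y\in A$ such that $\la y\ra\cap T\neq 1$ and every nontrivial element of $A$ generates $A$ together with some conjugate of $y$.
\end{thm}

\begin{lem}\label{l:coset}
Every coset of $T$ in $\Aut(T)$ contains a strong element.
\end{lem}

\begin{proof}
Let $T\alpha$ be the coset and put $A=\la T,\alpha\ra$. Suppose first that $A\not\cong\Sym_6$, and take $y$ as in Theorem~\ref{t:bgh}. A conjugate of $y$ generates $A$ with an element of $T$, so $A=T\la y\ra$. Hence $y^A=y^T$, and $y$ is strong. Every generator of a quotient of a finite cyclic group lifts to a generator of that group, so some generator of $\la y\ra$ lies in $T\alpha$.

Now let $A=\Sym_6$ and take $y=(1,2,3)(4,5)$. Again $y^A=y^T$, and $\la y\ra$ contains $(1,2,3)$ and $(4,5)$. Every nontrivial element of $\Alt_6$ has a power that is $A$-conjugate to one of
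\[
(1,4)(2,6),\quad (1,4,6),\quad (1,2,4)(3,5,6),\quad (1,2,3,4,6).
\]
If $s$ is one of these four elements, then the conjugates of $(4,5)$ under $\la (1,2,3),s\ra$ are the edges of a connected graph on six points. Therefore $\la y,s\ra=A$, and $y$ is strong.
\end{proof}

\begin{lem}\label{l:strong}
Let $y_1,y_2\in\Aut(T)$ be strong.
\begin{itemize}
\item[{\rm (i)}] There are at least $|C_T(y_1)|\,|C_T(y_2)|$ elements $t\in T$ with $T\leq\la y_1^t,y_2\ra$.
\item[{\rm (ii)}] We have $2\leq|C_T(y_1)|\leq|T|^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Applying the definition to a nontrivial element of $\la y_2\ra\cap T$ gives one element $t$ as in (i). Every element of the double coset $C_T(y_1)\,t\,C_T(y_2)$ has the same property. Since $C_T(y_1)^t\cap C_T(y_2)\leq Z(T)=1$, this double coset has size $|C_T(y_1)|\,|C_T(y_2)|$, and (i) follows. Taking $y_2=y_1$ gives the upper bound in (ii). The lower bound holds because $\la y_1\ra\cap T\neq1$.
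\end{proof}

Note that $y_1$ and $y_2$ may lie in different cosets of $T$. We also need the crude estimate
\begin{equation}\label{e:out}
|\Out(T)|\leq|T|^{1/2},
\end{equation}
which can be read off from the orders listed in \cite[Section 5.1]{KL}.

\subsection{Admissible tuples}

Let $G$ be a finite group, let $N=T_1\times\dots\times T_n$ be a nonabelian chief factor of $G$ with each $T_j\cong T$ simple, and let $x\in G$. Then $x$ permutes the $T_j$. If $T_j$ lies in a cycle of length $a$, we call the automorphism of $T_j$ induced by $x^a$ the \emph{return map} of $x$ at $T_j$. Powers of $x$ identify the return maps at the members of a cycle with one another.

We say that $x$ is \emph{strong on $N$} if all of its return maps are strong. In that case every conjugate of $x$ is strong on $N$.

\begin{defn}
A tuple $(x_1,\dots,x_w)$ of elements of $G$, with $w\geq1$, is \emph{admissible} if
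\begin{itemize}
\item[(A1)] $G=G'\la x_1,\dots,x_w\ra$; and
\item[(A2)] each $x_i$ is strong on every nonabelian chief factor of $G$.
\end{itemize}
\end{defn}

By the Jordan--H\"older theorem, it is enough to check (A2) on one chief series. The image of an admissible tuple in a quotient of $G$ is admissible. The identity tuple is not admissible in any simple group, abelian or not, so the entries of an admissible tuple have normal closure $G$.

\begin{lem}\label{l:lift}
Let $N=T_1\times\dots\times T_n\cong T^n$ be a nonabelian minimal normal subgroup of $G$.
\begin{itemize}
\item[{\rm (i)}] Every coset of $N$ in $G$ contains an element that is strong on $N$.
\item[{\rm (ii)}] If $z$ is strong on $N$, with return map $y$ at $T_1$, then
\[
|z^N|\geq\frac{|T|^{(n+1)/2}}{|C_{T_1}(y)|}\geq|N|^{1/2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $x\in G$ and $t\in T_j$. Replacing $x$ by $tx$ multiplies the return map at $T_j$ by $t$, and it does not alter the return maps on the other cycles. So (i) follows by applying Lemma~\ref{l:coset} once for each cycle.

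An element of $C_N(z)$ is determined by one coordinate from each cycle of $z$, and that coordinate is fixed by the corresponding return map. There are at most $n-1$ cycles other than that of $T_1$, so Lemma~\ref{l:strong}(ii) gives $|C_N(z)|\leq|C_{T_1}(y)|\,|T|^{(n-1)/2}\leq|T|^{n/2}$. This proves (ii).
\end{proof}

\section{Fixed points}\label{s:fix}

Here we bound the fixed points of an admissible tuple. That such tuples exist will be shown in Section~\ref{s:upper}. The first lemma is where (A2) is used.

\begin{lem}\label{l:component}
Let $E$ be a perfect normal subgroup of a finite group $G$ such that $E/Z(E)$ is a nonabelian chief factor, and let $x\in G$ be strong on $E/Z(E)$. If $V$ is a finite-dimensional module for $G$ whose restriction to $E$ is semisimple, then
\[
\dim[V,x]\geq\tfrac12\big(\dim V-\dim C_V(E)\big).
\]
\end{lem}

\begin{proof}
The group $E$ is a central product of quasisimple groups, which are permuted by $x$. Let $E_1,\dots,E_c$ be the products over the cycles of this permutation.

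We claim that $E_j\leq\la x,x^e\ra$ for some $e\in E_j$. Let $Q$ be a quasisimple factor of $E_j$, lying in a cycle of length $a$, and let $y$ be the return map of $x$ at $T=Q/Z(Q)$. By Lemma~\ref{l:strong}(i), there exists $t\in T$ with $T\leq\la y,y^t\ra$. In particular, $y^t\neq y$. Let $e\in Q$ be a preimage of $t$ and put $H=\la x,x^e\ra$. Then $x^{-a}(x^e)^a=[x^a,e]$ lies in $H\cap Q$, and its image in $T$ is $y^{-1}y^t\neq1$. The image of $H\cap Q$ in $T$ is also invariant under $\la y,y^t\ra$, so it equals $T$. As $Q$ is perfect, we get $Q\leq H$, and conjugating by powers of $x$ proves the claim.

Put $V_0=V$, $V_j=C_V(E_1\cdots E_j)$ and $W_j=[V_{j-1},E_j]$. These subspaces are invariant under $E$ and $x$. By Clifford's theorem $V$ is semisimple for $E_j$, so $V_{j-1}=V_j\oplus W_j$ and $W_j=[W_j,E_j]$. With $e$ as in the claim, it follows that
\[
W_j=[W_j,x]+[W_j,x^e],
\]
whence $\dim[W_j,x]\geq\frac12\dim W_j$. The lemma follows since $V=C_V(E)\oplus W_1\oplus\dots\oplus W_c$.
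\end{proof}

The remaining cases in the next proof are handled by standard arguments; compare \cite{NS12,Segal}.

\begin{prop}\label{p:fix}
Let $(x_1,\dots,x_w)$ be an admissible tuple in a finite group $G$.
\begin{itemize}
\item[{\rm (i)}] In every transitive action of $G$ of degree $b>1$, some $x_i$ fixes at most $b/2$ points.
\item[{\rm (ii)}] If $V$ is a nontrivial irreducible module for $G$ over any field, then
\[
\sum_{i=1}^w\dim[V,x_i]\geq\tfrac14\dim V.
\]
\end{itemize}
\end{prop}

\begin{proof}
Consider (i). A fixed point lies in a fixed block of any system of imprimitivity, so we may assume that the action is primitive. We may also assume that it is faithful. Let $N$ be a minimal normal subgroup of $G$, so $N$ is transitive.

If $N$ is abelian, then it is regular. An element $x\neq1$ with a fixed point then has exactly $|C_N(x)|\leq b/2$ fixed points, and some $x_i$ is nontrivial. If $N$ is nonabelian, apply Lemma~\ref{l:component} to $E=N$ and the complex permutation module $V$. This gives $\dim[V,x_1]\geq(b-1)/2$, and $x_1$ moves at least $\dim[V,x_1]+1$ points. So (i) holds.

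Now consider (ii). Over an algebraic closure, $V$ becomes a direct sum of nontrivial irreducible modules. So we may assume that the field is algebraically closed, and also that $V$ is faithful. If $G$ is abelian, then $\dim V=1$ and some $x_i$ acts nontrivially. Assume from now on that $G$ is nonabelian.

\medskip
\noindent\emph{Case 1. $V$ is imprimitive.}
\medskip

Write $V=U_1\oplus\dots\oplus U_b$, where $b>1$ and $G$ permutes the summands transitively. By (i), some $x_i$ moves at least half of the summands, so it has at most $3b/4$ cycles on them. A fixed vector is determined by one component from each cycle. Therefore $\dim C_V(x_i)\leq\frac34\dim V$.

\medskip
\noindent\emph{Case 2. $V$ is primitive.}
\medskip

By Clifford's theorem, every abelian normal subgroup of $G$ lies in the group of scalars $Z=Z(G)$. Let $R/Z$ be a minimal normal subgroup of $G/Z$. If $R/Z$ is nonabelian, then Lemma~\ref{l:component} applies with $E=R'$. As $C_V(E)=0$, we obtain $\dim[V,x_1]\geq\frac12\dim V$.

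Suppose that $R/Z$ is abelian. Since $Z(R)=Z$, the group $R/Z$ is not cyclic, so it is not a central chief factor. The $x_i$ have normal closure $G$, so one of them acts nontrivially on $R/Z$. Thus $u=[x_i,r]\in R\setminus Z$ for some $i$ and some $r\in R$. As $u\notin Z(R)$ and $R'\leq Z$, the element $u$ is conjugate to $\zeta u$ for a scalar $\zeta\neq1$. Hence the fixed space of $u$ has the same dimension as another eigenspace of $u$, and $\dim[V,u]\geq\frac12\dim V$. Finally, $u=x_i^{-1}x_i^r$ gives $\dim[V,u]\leq2\dim[V,x_i]$, as required.
\end{proof}

\section{Proof of Theorem \ref{t:main}: the upper bound}\label{s:upper}

\subsection{Diagonal subgroups}

In this subsection and the next, $N=T_1\times\dots\times T_n\cong T^n$ is a nonabelian minimal normal subgroup of a finite group $G$.

Let $\mathcal B$ be a $G$-invariant partition of $\{T_1,\dots,T_n\}$ into blocks of size $e>1$, and put $r=n-n/e$. A subgroup of $N$ has \emph{type $\mathcal B$} if it is a direct product of full diagonal subgroups, one for each block. There are $|\Aut(T)|^r$ subgroups of type $\mathcal B$. Each is self-normalising in $N$ and has index $|T|^r$.

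\begin{lem}\label{l:diagonal}
Let $D$ have type $\mathcal B$ and let $z\in G$ be strong on $N$. Then the proportion of elements of $z^N$ that normalise $D$ is at most $|T|^{-r/2}$.
\end{lem}

\begin{proof}
This proportion equals the proportion of the $|T|^r$ conjugates of $D$ under $N$ that are normalised by $z$. Such a conjugate is determined by its component in one block from each cycle of $z$ on $\mathcal B$, and there are at most $n/e$ cycles. So it suffices to show that there are at most $|T|^{(e-1)/2}$ possibilities for the component in a given block.

Number the factors so that the block is $\{T_1,\dots,T_e\}$. Let $v$ be the least positive power of $z$ that stabilises it, and write $T_j^v=T_{jv}$. The component has the form
\[
\{(t^{\varphi_1},\dots,t^{\varphi_e})\,:\,t\in T_1\},
\]
where $\varphi_1=1$ and each isomorphism $\varphi_j\colon T_1\to T_j$ is prescribed by $D$ up to an inner automorphism. If $v$ normalises the component, then there exists $\alpha\in\Aut(T_1)$ such that
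\begin{equation}\label{e:intertwine}
\varphi_j\,v=\alpha\,\varphi_{jv}\qquad(1\leq j\leq e),
\end{equation}
where maps are composed from left to right. The case $j=1$ shows that $\alpha$ lies in a prescribed coset of $T_1$.

Let $a_j$ be the length of the $v$-cycle containing $T_j$. The automorphism $y_j$ of $T_j$ induced by $v^{a_j}$ is the return map of $z$ at $T_j$, so it is strong. Iterating \eqref{e:intertwine} gives
\begin{equation}\label{e:return}
\varphi_j\,y_j=\alpha^{a_j}\varphi_j .
\end{equation}
In particular, $\alpha^{a_1}=y_1$. So $\alpha$ is determined if $a_1=1$. If $a_1>1$, then $\alpha$ commutes with $y_1$, which leaves at most $|C_{T_1}(y_1)|$ possibilities for $\alpha$.

Now fix $\alpha$. By \eqref{e:intertwine}, the maps $\varphi_j$ on the cycle of $T_1$ are determined. On any other cycle they are determined by a single $\varphi_j$, and by \eqref{e:return} there are at most $|C_{T_j}(y_j)|$ choices for it.

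Let $c$ be the number of cycles of $v$ on the block. By Lemma~\ref{l:strong}(ii), the number of possible components is at most $|T|^{(c-1)/2}$ if $a_1=1$, and at most $|T|^{c/2}$ if $a_1>1$. In the second case $c\leq e-1$, so the required bound holds in both.
\end{proof}

\subsection{Lifting through a nonabelian chief factor}

We now choose conjugates at random and sum over the possible overgroups, in the manner of Guralnick and Kantor \cite{GK}.

\begin{prop}\label{p:nonabelian}
Let $d\geq\max\{2,d(G/N)\}$ and $m\geq2d+1$. Suppose that $z_1,\dots,z_m$ are strong on $N$ and generate $G$ modulo $N$. Then $G=\la z_1^{n_1},\dots,z_m^{n_m}\ra$ for some $n_1,\dots,n_m\in N$.
\end{prop}

\begin{proof}
Put $\mathcal X=z_1^N\times\dots\times z_m^N$. Call a tuple in $\mathcal X$ \emph{full} if the return maps at $T_1$ of its first two entries generate a group containing $T_1$, and let $\mathcal Y$ be the set of full tuples.

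For $l=1,2$, let $y_l$ be the return map of $z_l$ at $T_1$ and put $s_l=|C_{T_1}(y_l)|$. Conjugating $z_l$ by an element of $N$ conjugates $y_l$ by the first coordinate of that element. So Lemma~\ref{l:strong}(i) gives $|\mathcal Y|\geq s_1s_2|\mathcal X|/|T|$. Using Lemmas~\ref{l:strong}(ii) and~\ref{l:lift}(ii), we deduce the two bounds
\begin{equation}\label{e:full}
|\mathcal Y|\geq\frac{4|\mathcal X|}{|T|},\qquad
|\mathcal Y|\geq\frac{s_1s_2}{|T|}\cdot\frac{|T|^{n+1}}{s_1s_2}\cdot|N|^{(m-2)/2}=|N|^{m/2}.
\end{equation}

Suppose that a full tuple generates a proper subgroup $H$. Then $G=HN$, so $H$ is transitive on the $T_j$. The projection of $H\cap N$ to $T_1$ is normalised by $N_H(T_1)$, which induces every inner automorphism of $T_1$. This projection is therefore $1$ or $T_1$, and there are two cases.

\medskip
\noindent\emph{Case 1. $H\cap N=1$.}
\medskip

Here $H$ is a complement to $N$. A complement is determined by its lifts of $d$ fixed generators of $G/N$, so there are at most $|N|^d$ complements. Each contains at most one tuple from $\mathcal X$. By the second bound in \eqref{e:full}, the number of tuples arising in this case is at most
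\[
|N|^d\leq|N|^{-1/2}|\mathcal Y|<\tfrac14|\mathcal Y|.
\]

\medskip
\noindent\emph{Case 2. $H\cap N$ projects onto every $T_j$.}
\medskip

By Scott's lemma \cite[p.~328]{Scott}, $H\cap N$ is a direct product of full diagonal subgroups over a partition of the factors. This partition is $G$-invariant, and its blocks are not singletons since $H\neq G$. Refine it to a $G$-invariant partition $\mathcal B$ whose blocks are minimal subject to having size greater than one. The product of the projections of $H\cap N$ to the blocks of $\mathcal B$ is a subgroup of type $\mathcal B$, and it is normalised by $H$.

Two distinct minimal blocks containing $T_1$ have no other member in common, so there are at most $n-1$ choices for $\mathcal B$. For each of them $r\geq n/2$, and by \eqref{e:out} there are at most $|T|^{3r/2}$ subgroups of type $\mathcal B$. Since $m\geq5$, Lemma~\ref{l:diagonal} shows that each such subgroup is normalised by at most $|T|^{-5r/2}|\mathcal X|$ tuples. As $n\geq2$ and $|T|\geq60$, the number of tuples arising in this case is at most
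\[
(n-1)|T|^{-n/2}|\mathcal X|\leq\frac{|\mathcal X|}{|T|}\leq\tfrac14|\mathcal Y|,
\]
by the first bound in \eqref{e:full}.

\medskip
We conclude that at least half of the full tuples generate $G$.
\end{proof}

\subsection{The induction}

\begin{thm}\label{t:induction}
Let $d>w\geq1$ and put $k=4(d-w)+1$. Let $G$ be a finite group with $d(G)\leq d$ and $d(G/G')\leq w$. Then $G$ has an admissible tuple $(x_1,\dots,x_w)$ such that $G$ is generated by $k$ conjugates of each $x_i$.
\end{thm}

\begin{proof}
We use induction on $|G|$, the trivial group being clear. Note that (A1) is automatic once conjugates of the $x_i$ are known to generate $G$.

Let $N$ be a minimal normal subgroup of $G$. By induction, there are elements $x_i,g_{ij}\in G$ such that $(x_1,\dots,x_w)$ is admissible modulo $N$ and the $wk$ elements $x_i^{g_{ij}}$ generate $G$ modulo $N$. Replacing $x_i$ by a conjugate, we may assume that $g_{i1}=1$.

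Suppose first that $N$ is nonabelian. By Lemma~\ref{l:lift}(i), we can choose each $x_i$ within its coset to be strong on $N$, and then (A2) holds in $G$. Moreover,
\[
wk-(2d+1)=(4w-2)(d-w)-w-1\geq3w-3\geq0.
\]
So we are done by applying Proposition~\ref{p:nonabelian} to the elements $x_i^{g_{ij}}$.

Now suppose that $N$ is an elementary abelian $p$-group. In this case (A2) holds for every choice of lifts. Let $\mathcal X$ be the set of arrays $(z_{ij})$, with $1\leq i\leq w$ and $1\leq j\leq k$, such that
\[
z_{i1}\in x_iN,\qquad z_{ij}\in\big(z_{i1}^{\,g_{ij}}\big)^N\quad(j\geq2).
\]
It suffices to find an array in $\mathcal X$ that generates $G$. Since $N$ is abelian,
\begin{equation}\label{e:arrays}
|\mathcal X|=|N|^w\prod_{i=1}^w|[N,x_i]|^{k-1}.
\end{equation}
An array that does not generate $G$ generates a complement to $N$. Each complement contains at most one array, because the cosets $z_{ij}N$ are fixed. So we need to show that there are fewer than $|\mathcal X|$ complements.

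If $N$ is central and has a complement $C$, then $G=N\times C$ and $|N|=p$. As $d(G/G')\leq w$, the number of complements is $|\operatorname{Hom}(C,N)|\leq p^{w-1}<|\mathcal X|$.

If $N$ is not central, then it is a nontrivial irreducible $\F_p[G/N]$-module. By Proposition~\ref{p:fix}(ii) and \eqref{e:arrays},
\[
|\mathcal X|\geq|N|^{w+(k-1)/4}=|N|^d.
\]
Write $G=\la a_1,\dots,a_d\ra$. Every complement has the form $\la a_1n_1,\dots,a_dn_d\ra$ with $n_i\in N$ not all trivial. Hence there are fewer than $|N|^d$ complements, and the induction is complete.
\end{proof}

The bound in Theorem~\ref{t:main} is trivial when $d(G)=w(G)$. Otherwise it follows from Theorem~\ref{t:induction}, since $d(G/G')\leq w(G)$. Taking $w=1$ gives the bound in Corollary~\ref{c:one} and, together with Proposition~\ref{p:fix}, the existence of the element $x$ in Theorem~\ref{t:fix}.

\begin{proof}[Proof of Corollary \ref{c:profinite}]
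We may assume that $d>w$. Put $k=4(d-w)+1$. For each open normal subgroup $M$ of $G$, consider the set of tuples $(x_i,g_{ij})\in G^{w+wk}$ such that the $x_i^{g_{ij}}$ generate $G$ modulo $M$. This set is closed, it is nonempty by Theorem~\ref{t:induction}, and it shrinks with $M$. By compactness, some tuple lies in all of these sets.
\end{proof}

\section{Proof of Theorem \ref{t:main}: the extremal groups}\label{s:lower}

We construct a group in which, whatever classes are chosen, each of them acts as a class of reflections in a suitable representation of large dimension. The case $d=w$ is covered by $C_2^w$, so fix $d>w\geq1$ and let $F$ be the free group of rank $d$.

\subsection{Lifting epimorphisms}

Let $H$ be a finite group and let $U$ be a nontrivial absolutely irreducible $\F_pH$-module with $H^1(H,U)=0$. An epimorphism $\psi\colon F\to H$ and derivations $c_1,\dots,c_\delta\colon F\to U$ define a homomorphism
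\begin{equation}\label{e:hom}
F\to U^\delta\rtimes H,\qquad f\mapsto\psi(f)\,(c_1(f),\dots,c_\delta(f)).
\end{equation}

We recall the well known fact that this map is onto if the $c_j$ are linearly independent modulo inner derivations. If it is not onto, then the image of $\ker\psi$ is a proper submodule of $U^\delta$. By absolute irreducibility, some nontrivial linear combination of the $c_j$ then vanishes on $\ker\psi$. That combination factors through $H$, so it is inner.

\begin{lem}\label{l:extend}
In the above setting, let $x_1,\dots,x_w\in F$ and put $\tau=\psi(x_1)$. Suppose that $\dim[U,\tau]=1$ and that $\psi(x_i)=1$ for $i>1$. If
\[
\delta\leq(d-w-1)\dim U+1,
\]
then $\psi$ lifts to an epimorphism $F\to U^\delta\rtimes H$ that maps $x_1$ to $\tau$ and $x_2,\dots,x_w$ to $1$.
\end{lem}

\begin{proof}
Put $r=\dim U$. The derivations $c\colon F\to U$ form a space of dimension $dr$. The conditions
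\[
c(x_1)\in[U,\tau],\qquad c(x_2)=\dots=c(x_w)=0
\]
define a subspace of codimension at most $wr-1$, which contains the $r$-dimensional space of inner derivations. The quotient has dimension at least $(d-w-1)r+1$. So we can choose $c_1,\dots,c_\delta$ in this subspace for which \eqref{e:hom} is onto. The images of $x_2,\dots,x_w$ are then trivial and the image of $x_1$ is $U^\delta$-conjugate to $\tau$. Composing with an inner automorphism gives the result.
\end{proof}

\subsection{The construction}

Let $E\cong C_3^3$ be the group of diagonal matrices in ${\rm SL}_4(7)$ of order dividing $3$. Let $L=E\rtimes\Sym_4$ be its extension by the permutation matrices, acting on $V=\F_7^4$. Put
\[
\delta=4(d-w)-3,\qquad K=V^\delta\rtimes L,\qquad K_0=V^\delta\rtimes(E\rtimes\Alt_4),
\]
and let $\tau$ be a transposition in $\Sym_4$. The soluble group $K$ is obtained from $\la\tau\ra$ by four split extensions:
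\begin{equation}\label{e:tower}
\Sym_3=\F_3\rtimes\la\tau\ra,\quad
\Sym_4=\F_2^2\rtimes\Sym_3,\quad
L=E\rtimes\Sym_4,\quad
K=V^\delta\rtimes L.
\end{equation}

Let $U$ be one of the modules $\F_3$, $\F_2^2$, $E$ and $V$ occurring here. In each case $\dim[U,\tau]=1$ and $U$ is nontrivial and absolutely irreducible. The last assertion is clear for the first two modules. The modules $E$ and $V$ restrict to the normal subgroups $C_2^2$ and $E$, respectively, as sums of distinct nontrivial linear characters, and these characters are permuted transitively. Finally, in each case the acting group has a normal subgroup of order prime to $|U|$ with no nonzero fixed vector, so the first cohomology vanishes. Thus Lemma~\ref{l:extend} applies at each step of \eqref{e:tower}. Observe also that no chief factor of $K$ within $K_0$ is central.

\begin{lem}\label{l:reflections}
At least $4(d-w)+1$ conjugates of $\tau$ are needed to generate $K$.
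\end{lem}

\begin{proof}
Let $h\,(u_1,\dots,u_\delta)\in K$, with $h\in L$ and $u_j\in V$, act on $W=V\oplus\F_7^\delta$ by
\begin{equation}\label{e:linear}
(v,\lambda)\mapsto\Big(vh+\sum_{j}\lambda_ju_j,\ \lambda\Big).
\end{equation}
This is a linear representation in which $\tau$ fixes a hyperplane pointwise. A vector fixed by $V^\delta$ has $\lambda=0$, so $C_W(K)=C_V(L)=0$. Hence the number of conjugates is at least $\dim W=\delta+4$.
\end{proof}

Fix an epimorphism $\pi\colon F\to C_2^w$. Let $\varphi_1,\dots,\varphi_s$ be all of the epimorphisms $F\to K$ that map $\ker\pi$ into $K_0$, and define
\[
R_0=\ker\pi,\qquad R_j=R_{j-1}\cap\ker\varphi_j,\qquad G=F/R_s.
\]
Then $G$ embeds in $C_2^w\times K^s$, so it is finite and soluble.

\begin{prop}\label{p:extremal}
The group $G$ has rank $d$ and weight $w$. If a generating set for $G$ lies in a union of $w$ conjugacy classes, then it contains at least $4(d-w)+1$ elements from each of them.
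\end{prop}

\begin{proof}
The map $\varphi_j$ identifies $R_{j-1}/R_j$ with a normal subgroup of $K$ contained in $K_0$, and it respects the action of $F$. So no chief factor of $G$ within $R_0/R_s$ is central. It follows that $G'=R_0/R_s$ and $G/G'\cong C_2^w$. Thus $w(G)\geq w$, and equality holds by Theorem~\ref{t:induction}.

Let $S$ be a generating set lying in the classes of the images of $x_1,\dots,x_w\in F$. Then $\pi(x_1),\dots,\pi(x_w)$ is a basis of $C_2^w$. So there is an epimorphism $F\to\la\tau\ra$, trivial on $R_0$, that maps $x_1$ to $\tau$ and the other $x_i$ to $1$. Applying Lemma~\ref{l:extend} to the four steps of \eqref{e:tower}, we lift it to an epimorphism $\varphi\colon F\to K$ with the same effect on the $x_i$.

Since $\varphi(R_0)\leq K_0$, the map $\varphi$ is one of the $\varphi_j$, so it factors through $G$. The elements of $S$ in the first class map to conjugates of $\tau$, and the others map to $1$. By Lemma~\ref{l:reflections}, $S$ has at least $4(d-w)+1$ elements in the first class. By symmetry, the same is true of every class.

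In particular, $c(G)\geq4(d-w)+1$. We have $d(G)\leq d$ by construction, so the upper bound in Theorem~\ref{t:main} forces $d(G)=d$.
\end{proof}

This completes the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:one}.

To see that Theorem~\ref{t:fix} is sharp, take $d=2$ and $w=1$, and let $x\in G$. If $x\in G'$, then $x$ acts trivially on the two cosets of $G'$ and on a nontrivial one-dimensional complex module. Otherwise, as in the proof above, some epimorphism $G\to L$ maps $x$ to $\tau$. Then $x$ fixes two of the four points permuted by $\Sym_4$, and $\dim C_V(x)=3$.

\begin{rem}
The extremal groups are soluble, and we have not determined the best bound within the class of perfect groups. However, $c(G)$ grows linearly there too.

Let $d\geq2$, let $U=\F_{11}^3$ be the natural module for $\Alt_5<{\rm SO}_3(11)$, and put $P=U^{3(d-1)}\rtimes\Alt_5$. This group is perfect, and it is $d$-generated by the criterion following \eqref{e:hom}. Suppose that $k$ conjugates of $x=h\,(u_j)$ generate $P$. Then $h\neq1$, so $\dim[U,h]=2$, and the space
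\[
\Lambda=\Big\{\lambda\in\F_{11}^{3(d-1)}\,:\,\sum_j\lambda_ju_j\in[U,h]\Big\}
\]
has codimension at most one. Formula \eqref{e:linear} defines an action of $P$ on $W=U\oplus\Lambda$ with $C_W(P)=0$ and $\dim[W,x]=2$. Hence $2k\geq\dim W\geq 3d-1$. In particular, a finite perfect group of rank two need not be generated by two conjugate elements.
\end{rem}

\end{document}
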